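\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title{Bernstein-Sato polynomials, slices and Gaussian norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a semi-invariant on a representation that has a space of matrices as a direct summand. Under a multiplicity-freeness hypothesis, L\H{o}rincz's slice theorem factors the Bernstein-Sato polynomial of $f$ into that of a power of the ideal of maximal minors and that of the restriction of $f$ to a slice. We give a short proof of the whole theorem. The values of the $b$-function at natural numbers are ratios of Gaussian norms of powers of $f$, and the Gram-Schmidt process factors these norms. The Bernstein-Sato polynomials of the powers of the ideal of maximal minors need no separate calculation: they come from the case in which the restriction to the slice is a linear form.
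\end{abstract}

\section*{Introduction}

The $b$-functions of semi-invariants go back to M.~Sato's theory of prehomogeneous vector spaces \cite{sato}. For irreducible spaces they were found largely by microlocal analysis \cite{kimura,skko}. For reducible spaces, F.~Sato and Sugiyama \cite{sasu} showed that a multiplicity one property forces the $b$-function to split along a direct sum decomposition of the space, and Sugiyama \cite{sugi} applied this to quivers of type $\mathbb{A}$.

L\H{o}rincz \cite[Theorem 2.15]{slices} turned this into a reduction step for spaces of the form $M_{m,n}\oplus F$. His hypothesis can be checked on a slice, and both factors in his formula are again Bernstein-Sato polynomials. The result, stated below as Theorem \ref{thm:main}, underlies his computations for quivers. Its proof in \cite{slices} rests on an extension of the decomposition theorem of \cite{sasu} and on Gyoja's comparison of Sato's $b$-function with the Bernstein-Sato polynomial \cite{gyoja}. The first factor is then evaluated as the eigenvalue of an invariant differential operator, following \cite{lrww} or \cite{sasu}. To identify this eigenvalue with the Bernstein-Sato polynomial of a power of the ideal of maximal minors, one must further adapt the argument that L\H{o}rincz, Raicu, Walther and Weyman gave for the first power \cite[Section 4]{lrww}.

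The proof given here uses none of these results. Write $\|\cdot\|$ for the $L^2$-norm with respect to the complex Gaussian measure. If $f$ has multiplicity-free weight, then taking adjoints shows that, up to a constant independent of $k$,
\[b_f(k)=\|f^{k+1}\|^2/\|f^k\|^2 \qquad (k\in\N).\]
Orthonormalizing the rows of the matrix variable writes $\|f^k\|^2$ as an explicit product times the corresponding norm on the slice, and the decomposition follows. Apart from basic facts on reductive groups, we quote one result. It is Musta\c{t}\u{a}'s description of the Bernstein-Sato polynomial of an arbitrary ideal by a single hypersurface \cite{mustata}.

Several of the ingredients are classical. The link between Gaussian integrals and Sato's $b$-function is found in Igusa's book \cite[Section 6.3]{igusa}, where the $b$-function serves to evaluate the integral; we use it in the other direction. The moments in Lemma \ref{lem:gauss} are those of the complex Wishart determinant \cite{goodman}. Restriction of semi-invariants to a slice is taken from \cite{ukai,slices}, and Lemma \ref{lem:slice} is an explicit form of it. What we add is the derivation of the theorem from these ingredients, including a direct proof that Sato's $b$-function is minimal, and the observation that the statement on ideals is a special case of the product formula.

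Two examples show the mechanism. For the $n\times n$ determinant, the Gram-Schmidt process gives
\[\|\det{}^k\|^2=\prod_{i=1}^n i(i+1)\cdots(i+k-1),\]
and the ratio of consecutive norms is the familiar $(k+1)\cdots(k+n)$. Next, let $p_1,\dots,p_r$ be the maximal minors of a generic $m\times n$ matrix, and let $g=y_1p_1+\dots+y_rp_r$. This is a semi-invariant whose restriction to the slice is $y_1$. The product formula gives $b_g(s)=(s+1)\prod_{i=n-m+1}^n(s+i)$. By Musta\c{t}\u{a}'s theorem, removing the factor $s+1$ leaves the Bernstein-Sato polynomial of the ideal $(p_1,\dots,p_r)$. This is the theorem on maximal minors of \cite{lrww}.

Section \ref{sec:b} recalls the definitions and expresses $b$-functions through norms. Section \ref{sec:slice} compares a semi-invariant with its restriction to the slice and proves the theorem.

\begin{notation}
The ground field is $\C$, and $\N=\{0,1,2,\dots\}$. The symbol $\doteq$ denotes equality of polynomials up to a non-zero constant factor. As in \cite{slices}, for natural numbers $d$ and $a\le b$ we set
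\[[s]^d_{a,b}=\prod_{i=a+1}^{b}\prod_{j=0}^{d-1}(ds+i+j).\]
\end{notation}

\section{Bernstein-Sato polynomials and norms}\label{sec:b}

\subsection{Global and local $b$-functions}

Let $V=\C^N$, with Weyl algebra $D$, and let $0\neq f\in\C[V]$. The \emph{Bernstein-Sato polynomial} $b_f$ is the monic generator of the ideal of those $b\in\C[s]$ for which
\begin{equation}\label{eq:bern}
Q(s)f^{s+1}=b(s)f^s
\end{equation}
for some $Q(s)\in D[s]$. Allowing the coefficients of $Q$ to be rational functions regular at a point $v$ defines the local polynomial $b_{f,v}$, which does not depend on the coordinates used near $v$. After division by $f^s$, both sides of \eqref{eq:bern} are polynomial in $s$. It is therefore enough to check such an equation for $s\in\N$. We need one standard fact about local $b$-functions.

\begin{lemma}\label{lem:local}
Let $q(z)$ be a non-zero homogeneous polynomial. Let $u(x)$ be a rational function of another set of variables, regular and non-zero at $x_0$. Then the local Bernstein-Sato polynomial of $u(x)q(z)$ at $(x_0,0)$ is $b_q$.
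\end{lemma}

\begin{proof}
If $Q$ solves \eqref{eq:bern} for $q$, then $u^{-1}Q$ solves it for $uq$, with the same $b$. Conversely, take a local equation for $uq$. Carry out the derivatives in $x$, divide by $u^s$, set $x=x_0$ and clear denominators. The result is $Q(s)q^{s+1}=a(z)b(s)q^s$, where $Q$ is an operator in $z$ with polynomial coefficients and $a$ is a polynomial with $a(0)=1$. Give $z_i$ degree $1$ and $\partial_{z_i}$ degree $-1$. The component of $Q$ of degree $-\deg q$ then sends $q^{s+1}$ to $b(s)q^s$.
\end{proof}

\subsection{Norms of semi-invariants}\label{subsec:norm}

Let a connected reductive group $G$ act rationally on $V$, and on $\C[V]$ by $(\gamma\cdot f)(x)=f(\gamma^{-1}x)$. A polynomial $f$ is a \emph{semi-invariant of weight} $\sigma$, for a character $\sigma$, if $\gamma\cdot f=\sigma(\gamma)f$ for all $\gamma\in G$. The weight $\sigma$ is \emph{multiplicity-free} if the semi-invariants of weight $\sigma^k$ form a one-dimensional space for every $k\in\N$.

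Fix a maximal compact subgroup $K\subset G$ and coordinates on $V$ in which $K$ acts by unitary matrices. Since $K$ is Zariski dense, semi-invariance can be tested on $K$, where all characters have absolute value $1$. Put
\[\langle p,q\rangle=\int_V p\,\overline{q}\,d\mu,\qquad d\mu=\pi^{-N}e^{-|x|^2}dx .\]
This is the $K$-invariant Fischer inner product on $\C[V]$ (see \cite{bargmann}). The monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$, so $\partial_i$ is adjoint to $x_i$. Hence every $R\in D$ has an adjoint $R^*\in D$. For a polynomial $f$, the adjoint $f^*$ arises by conjugating the coefficients and replacing each $x_i$ by $\partial_i$.

In the next statement, the differential equation is due to Sato \cite{sato} and the relation $\beta_f\doteq b_f$ to Gyoja \cite[Corollary 2.5.10]{gyoja}; see also \cite[Theorem 1.2]{slices}. Both follow quickly from the inner product.

\begin{proposition}\label{prop:ratio}
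Let $f\ne0$ be a semi-invariant of multiplicity-free weight $\sigma$. Then $f$ is homogeneous, and there is a polynomial $\beta_f\doteq b_f$ such that
\[f^*f^{k+1}=\beta_f(k)f^k\quad\text{and}\quad \beta_f(k)=\frac{\|f^{k+1}\|^2}{\|f^k\|^2}\qquad\text{for all }k\in\N.\]
\end{proposition}

\begin{proof}
The homogeneous components of $f$ all have weight $\sigma$, so only one is non-zero.

Say that $R\in D$ has weight $\sigma^{\epsilon}$, where $\epsilon=\pm1$, if $\kappa R\kappa^{-1}=\sigma(\kappa)^\epsilon R$ for all $\kappa\in K$. Then $R^*$ has weight $\sigma^{-\epsilon}$. Moreover $Rf^k$ is a semi-invariant of weight $\sigma^{k+\epsilon}$, so
\begin{equation}\label{eq:shift}
Rf^k=c(k)f^{k+\epsilon}\qquad(k\ge0,\ k+\epsilon\geq0).
\end{equation}
The scalar $c(k)$ is polynomial in $k$, as one sees by evaluating $f^{-k}Rf^k$ at a point where $f\neq0$.

The operator $f^*$ has weight $\sigma^{-1}$. Thus $f^*f^{k+1}=\beta_f(k)f^k$ for a polynomial $\beta_f$, and $b_f$ divides $\beta_f$. Pairing with $f^k$ gives $\|f^{k+1}\|^2=\beta_f(k)\|f^k\|^2$.

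Conversely, let $Q(s)f^{s+1}=b_f(s)f^s$. For $\kappa\in K$, the operator $\sigma(\kappa)\,\kappa Q(s)\kappa^{-1}$ satisfies the same equation. After averaging over $K$, we may assume that $Q(s)=\sum_j s^jQ_j$ with all $Q_j$ of weight $\sigma^{-1}$. Applying \eqref{eq:shift} to each $Q_j^*$ gives $Q(k)^*f^k=c(k)f^{k+1}$ for a polynomial $c$. Therefore
\[b_f(k)\|f^k\|^2=\langle Q(k)f^{k+1},f^k\rangle=\langle f^{k+1},Q(k)^*f^k\rangle=\overline{c(k)}\,\beta_f(k)\|f^k\|^2\]
for all $k\in\N$, and $\beta_f$ divides $b_f$.
\end{proof}

\subsection{Ideals}

Let $J\subset\C[V]$ be the ideal generated by non-zero polynomials $p_1,\dots,p_r$. Its Bernstein-Sato polynomial \cite{bms} is the monic polynomial $b_J$ of least degree such that $b_J(s_1+\dots+s_r)\prod_i p_i^{s_i}$ lies in the $D[s_1,\dots,s_r]$-module generated by the elements
\[\prod_{c_i<0}\binom{s_i}{-c_i}\cdot\prod_{i=1}^r p_i^{s_i+c_i},\qquad c\in\Z^r,\quad c_1+\dots+c_r=1.\]
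It does not depend on the generators. Musta\c{t}\u{a} obtained the following reformulation by expanding powers of $g$ with the multinomial theorem and comparing coefficients in the variables $y_i$.

\begin{theorem}[{\cite[Theorem 1.1]{mustata}}]\label{thm:mustata}
Let $g=y_1p_1+\dots+y_rp_r\in\C[V\times\C^r]$, where $y_1,\dots,y_r$ are the coordinates on $\C^r$. Then $b_g(s)=(s+1)\,b_J(s)$.
\end{theorem}

\section{Slices and the decomposition theorem}\label{sec:slice}

\subsection{Restriction to the slice}

We work in the setting of \cite[Section 2.4]{slices}. Let $1\le m\le n$, let $G'$ be a connected reductive group, and let $\rho$ be a rational representation of $\GL(n)\times G'$ on $F$. The group $G=\GL(m)\times\GL(n)\times G'$ acts on $V=M_{m,n}\oplus F$ by
\[(A,B,\gamma)\cdot(X,y)=\big((A^t)^{-1}XB^{-1},\,\rho(B,\gamma)y\big).\]
So a polynomial $h$ has weight $\chi$ under a subgroup of $G$ when
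\begin{equation}\label{eq:weight}
h\big(A^tXB,\,\rho(B,\gamma)^{-1}y\big)=\chi(A,B,\gamma)\,h(X,y)
\end{equation}
for all $(A,B,\gamma)$ in that subgroup. We abbreviate $\rho(B,1)$ to $\rho(B)$.

Let $v=[\,I_m\ \ 0\,]\in M_{m,n}$, also viewed as the point $(v,0)$ of $V$. For $h\in\C[V]$ put $h_v(y)=h(v,y)$. Let $I\subset\C[M_{m,n}]$ be the ideal of maximal minors, and let $\Delta$ be the minor on the first $m$ columns.

Let $P\subset G$ be the parabolic subgroup in which $B$ is block upper triangular, with diagonal blocks $B_1\in\GL(m)$ and $B_2\in\GL(n-m)$. Then $\Delta$ is a $P$-semi-invariant of weight $\delta=\det A\cdot\det B_1$. We embed $H=\GL(m)\times\GL(n-m)\times G'$ in $P$ by
\[(B_1,B_2,\gamma)\mapsto\big((B_1^t)^{-1},\,\diag(B_1,B_2),\,\gamma\big).\]
This subgroup fixes $v$ and acts on $F$ through $\rho$; the pair $(H,F)$ is the \emph{slice}. We have $\delta|_H=1$, and
\[\sigma=\det{}^d\otimes\det{}^e\otimes\sigma'\qquad\text{restricts to}\qquad\sigma|_H=\det{}^{e-d}\otimes\det{}^e\otimes\sigma'.\]
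When $\Delta(X)\ne0$, let $\widetilde X\in\GL(n)$ be the matrix obtained by placing the rows $[\,0\ \ I_{n-m}\,]$ below $X$. Then $X=v\widetilde X$, $\det\widetilde X=\Delta(X)$ and $(1,\widetilde X,1)\in P$.

\begin{lemma}\label{lem:slice}
If $h$ is a $P$-semi-invariant of weight $\chi$, then $h_v$ is an $H$-semi-invariant of weight $\chi|_H$, and
\begin{equation}\label{eq:slice}
h(X,y)=\chi(1,\widetilde X,1)\;h_v\big(\rho(\widetilde X)y\big)\qquad\text{whenever }\Delta(X)\neq0.
\end{equation}
In particular, $h\mapsto h_v$ is injective on the $P$-semi-invariants of weight $\chi$.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{eq:weight} to elements of $H$ at the point $(v,y)$. For the second, apply it to $(1,\widetilde X,1)$ at the point $(v,\rho(\widetilde X)y)$.
\end{proof}

\subsection{Norms on the slice}

Let $K'\subset G'$ be a maximal compact subgroup. Use the matrix entries as coordinates on $M_{m,n}$, and choose coordinates on $F$ in which $\U(n)\times K'$ acts unitarily. These choices meet the requirements of Section \ref{subsec:norm} for both $(G,V)$ and $(H,F)$.

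\begin{lemma}\label{lem:gauss}
If $h$ is a $G$-semi-invariant of weight $\det^a\otimes\det^e\otimes\sigma'$ with $a\in\N$, then
\[\|h\|^2=\|h_v\|^2\prod_{i=n-m+1}^{n}\frac{\Gamma(i+a)}{\Gamma(i)}.\]
\end{lemma}

\begin{proof}
Matrices of rank less than $m$ form a null set. Let $X$ have independent rows $x_1,\dots,x_m$, and let $t_j$ be the distance from $x_j$ to the span of $x_1,\dots,x_{j-1}$. By the Gram-Schmidt process, $X=TvU$ with $U\in\U(n)$ and $T$ lower triangular with diagonal $t_1,\dots,t_m$. By \eqref{eq:weight} we have $|h(X,y)|=(t_1\cdots t_m)^a\,|h_v(\rho(U)y)|$. Since $\rho(U)$ preserves the Gaussian measure on $F$,
\[\int_F|h(X,y)|^2\,d\mu(y)=(t_1\cdots t_m)^{2a}\,\|h_v\|^2.\]
Now integrate over $x_m,x_{m-1},\dots,x_1$, in this order. With $x_1,\dots,x_{j-1}$ fixed, $t_j$ is the length of the orthogonal projection of $x_j$ to a subspace of dimension $i=n-j+1$. In polar coordinates we get
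\[\int_{\C^n}t_j^{2a}\,d\mu(x_j)=\int_{\C^i}|w|^{2a}\,d\mu(w)=\frac{\Gamma(i+a)}{\Gamma(i)},\]
which is independent of the earlier rows. Multiplying these factors proves the lemma.
\end{proof}

\subsection{The decomposition theorem}

Choose a Borel subgroup of $G$ that is upper triangular in the first two factors, so that it lies in $P$. For $d\in\N$, the polynomial $\Delta^d$ is then a highest weight vector of weight $\lambda=\det^d\otimes(d^m,0^{n-m})\otimes1$. The \emph{multiplicity one property} of \cite{sasu,slices} for the semi-invariant $f$ below is the case $k=\deg f-md-1$ of part (a).

\begin{theorem}[{L\H{o}rincz \cite[Theorem 2.15]{slices}}]\label{thm:main}
Let $f\in\C[M_{m,n}\oplus F]$ be a non-zero $G$-semi-invariant of weight $\sigma=\det^d\otimes\det^e\otimes\sigma'$, with $d\in\N$ and $e\in\Z$. Suppose that the character $\tau=\det^{e-d}\otimes\det^e\otimes\sigma'$ of $H$ is multiplicity-free in $\C[F]$.
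\begin{itemize}
\item[(a)] The weight $\sigma$ is multiplicity-free. For every $k\in\N$, the irreducible $G$-module of highest weight $\lambda\sigma^k$ occurs exactly once in $\C[V]$.
\item[(b)] We have $b_f(s)=b_1(s)\,b_2(s)$, where
\[b_1(s)=b_{I^d}(s)\doteq[s]^d_{n-m,n}\qquad\text{and}\qquad b_2(s)=b_{f,v}(s)=b_{f_v}(s).\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: multiplicities.} For $j,k\in\N$, the character $\delta^j\sigma^k$ of $P$ restricts to $\tau^k$ on $H$. By Lemma \ref{lem:slice} and the hypothesis, the $P$-semi-invariants of this weight are exactly the multiples of $\Delta^jf^k$. Taking $j=0$ shows that $\sigma$ is multiplicity-free.

Now take $j=d$. The highest weight vector $\Delta^df^k$ generates an irreducible module $L$ of highest weight $\lambda\sigma^k$. A $G$-map $L\to\C[V]$ is determined by the image of $\Delta^df^k$, and this image is a $P$-semi-invariant of weight $\delta^d\sigma^k$. Hence $\dim\Hom_G(L,\C[V])=1$, which proves (a).

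\smallskip
\emph{Step 2: the product formula.} Apply Lemma \ref{lem:gauss} to $f^{k+1}$ and to $f^k$, and divide:
\[\frac{\|f^{k+1}\|^2}{\|f^k\|^2}=\frac{\|f_v^{k+1}\|^2}{\|f_v^k\|^2}\prod_{i=n-m+1}^n\frac{\Gamma(i+dk+d)}{\Gamma(i+dk)}=[k]^d_{n-m,n}\,\frac{\|f_v^{k+1}\|^2}{\|f_v^k\|^2}.\]
Both $f$ and $f_v$ have multiplicity-free weights, so Proposition \ref{prop:ratio} gives
\begin{equation}\label{eq:product}
b_f(s)\doteq[s]^d_{n-m,n}\,b_{f_v}(s).
\end{equation}

\smallskip
\emph{Step 3: the local $b$-function.} The map $(X,y)\mapsto(X,z)$ with $z=\rho(\widetilde X)y$ is an automorphism of the open set $\Delta\neq0$, and it fixes $(v,0)$. In the new coordinates $f=\Delta(X)^ef_v(z)$ by \eqref{eq:slice}. The polynomial $f_v$ is homogeneous by Proposition \ref{prop:ratio}, so Lemma \ref{lem:local} gives $b_{f,v}=b_{f_v}$.

\smallskip
\emph{Step 4: the ideal.} It remains to show that $b_{I^d}\doteq[s]^d_{n-m,n}$. For $d=0$ both sides are $1$, so let $d\ge1$. We apply \eqref{eq:product} to a second semi-invariant.

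Let $M\subset\C[M_{m,n}]$ be the span of the products of $d$ maximal minors. By the Cauchy-Binet formula, $\GL(n)$ acts on $M$ by $(B\cdot p)(X)=p(XB)$. Choose a basis $p_1=\Delta^d,p_2,\dots,p_r$ of $M$ consisting of such products; it generates $I^d$. Each $p_i$ is homogeneous, of some degree $a_i$, in the entries of the last $n-m$ columns. We have $a_1=0$, and $a_i>0$ for $i>1$.

Take $M$ in place of $F$, with $G'$ trivial. Write $p=\sum_i y_ip_i$ for $p\in M$, and consider the evaluation map
\[g(X,p)=p(X)=\sum_{i=1}^r y_i\,p_i(X).\]
Since $g(A^tXB,B^{-1}\cdot p)=p(A^tX)=(\det A)^d\,g(X,p)$, this is a semi-invariant of weight $\det^d\otimes1$. Its restriction to the slice is $g_v=y_1$, of weight $\eta=\det^{-d}\otimes1$.

The weight $\eta$ is multiplicity-free. Indeed, for $t\in\C^\times$ the element $(I_m,tI_{n-m})\in H$ lies in the kernel of $\eta$ and multiplies $y_i$ by $t^{-a_i}$. A semi-invariant of weight $\eta^k$ is therefore a polynomial in $y_1$ alone. As $\eta$ has infinite order, it is a multiple of $y_1^k$.

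Thus Steps 1 and 2 apply to $g$. Since $b_{y_1}(s)=s+1$, formula \eqref{eq:product} reads
\[b_g(s)\doteq[s]^d_{n-m,n}\,(s+1).\]
Theorem \ref{thm:mustata} now gives $b_{I^d}\doteq[s]^d_{n-m,n}$. Together with \eqref{eq:product} and Step 3, this proves (b).
\end{proof}

Two complements to the theorem in \cite{slices} can be recovered with little extra work.

\begin{remark}
In \cite[Theorem 2.5]{slices} the two factors are also characterized by differential equations. Let $M$ be as in Step 4. By the first fundamental theorem of invariant theory \cite[Chapter 11]{procesi}, $M$ is the irreducible module generated by $\Delta^d$, and it contains every polynomial on $M_{m,n}$ of weight $\det^d$ under $\GL(m)$. The other products of $d$ maximal minors are orthogonal to $\Delta^d$ and vanish at $v$. So we may write $f=\sum_i\phi_i(X)\psi_i(y)$, where $(\phi_i)$ is an orthonormal basis of $M$ with $\phi_1\doteq\Delta^d$ and $\phi_i(v)=0$ for $i>1$. The equations in question are
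\[\psi_i^*f^{s+1}=\beta_2(s)\,\phi_if^s,\qquad \sum_i\phi_i^*(\phi_if^s)=\beta_1(s)f^s,\qquad\text{with }\beta_1\doteq b_1,\ \beta_2\doteq b_2.\]
To prove them, note that $K=\U(m)\times\U(n)\times K'$ acts on the $\phi_i$ by unitary matrices. Since $f$ has weight $\sigma$, it acts on the operators $\psi_i^*$ by the same matrices multiplied by $\sigma^{-1}$. Hence $\phi_if^k\mapsto\psi_i^*f^{k+1}$ is an equivariant map $Mf^k\to\C[V]$. By (a) it is multiplication by a scalar $\beta_2(k)$. Setting $i=1$ and $X=v$, and using $f_v\doteq\psi_1$, we get $\beta_2\doteq\beta_{f_v}$ from Proposition \ref{prop:ratio}. This is the first equation. Applying $\phi_i^*$ to it and summing over $i$ gives the second, with $\beta_1=\beta_f/\beta_2$.
\end{remark}

\begin{remark}
The version in several variables \cite[Theorem 2.19]{slices} follows in the same way. Let $f_1,\dots,f_l$ be semi-invariants of weights $\det^{d_i}\otimes\det^{e_i}\otimes\sigma_i'$ whose product satisfies the hypothesis of Theorem \ref{thm:main}. Every monomial in the $f_i$ divides a power of $f_1\cdots f_l$, so by (a) it spans its weight space. For $\ul c\in\N^l$, the argument for \eqref{eq:shift} gives a polynomial $b_{\ul f,\ul c}$ with $(\ul f^{\ul c})^*\ul f^{\ul k+\ul c}=b_{\ul f,\ul c}(\ul k)\,\ul f^{\ul k}$ for all $\ul k\in\N^l$. Pairing with $\ul f^{\ul k}$ shows that $b_{\ul f,\ul c}(\ul k)=\|\ul f^{\ul k+\ul c}\|^2/\|\ul f^{\ul k}\|^2$, and the same holds on the slice. With $d=c_1d_1+\dots+c_ld_l$, Lemma \ref{lem:gauss} yields
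\[b_{\ul f,\ul c}(\ul s)=b_{\ul f_v,\ul c}(\ul s)\prod_{i=n-m+1}^n\ \prod_{j=0}^{d-1}(d_1s_1+\dots+d_ls_l+i+j).\]
\end{remark}

\end{document}
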